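# On the fluctuations of the number of convex records

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex record occurs each time a new data point enlarges the convex hull of a sample. From simulations of iid points in the plane, Godrèche and Luck inferred that the variance of the number $R_n$ of such records is proportional to its mean, and they conjectured the same in higher dimensions. We prove this in every dimension $d\ge2$, for uniform points in a polytope or in a smooth convex body, for Gaussian points, and for isotropic power laws. The limit Fano factor $F_R$ is positive and does not depend on the choice of polytope or of smooth body. We also prove a central limit theorem for $R_n$, with a rate. In the plane we find $F_R=(7+2\pi^2)/9$ for all polygons, and a single integral of elementary functions for all smooth domains. Finally, we show that $n$ uniform points in a convex body are all records with probability $(n!)^{-2/(d+1)}$, up to exponential factors. This disproves a $1/n!$ law suggested by the simulations.

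## 1. Introduction

Counting records is one of the simplest ways of describing the extreme events of a time series. For iid (independent and identically distributed) continuous real variables, records occur independently of each other [1]. Their number is therefore asymptotically Gaussian, with a variance equivalent to its mean. For multivariate data this independence is in general lost.

Let $x_1,x_2,\dots$ be iid points with law $\mu$ in $\mathbb R^d$, $d\ge2$. Let $C_n$ be the convex hull of the first $n$ points, and $N_n$ its number of vertices. The point $x_n$ is a *convex record* if $x_n\notin C_{n-1}$ [2]. We denote by $R_n$ the number of records up to time $n$. Godrèche and Luck [3] obtained its mean from the identity

$$\langle N_n\rangle=n\,(\langle R_n\rangle-\langle R_{n-1}\rangle).\tag{1.1}$$

They also measured the Fano factor $\operatorname{var}R_n/\langle R_n\rangle$ in the plane and found finite limits, among them 2.97 for the square and 0.86 for the disk.

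Much is known about the hull at a single time. The mean of $N_n$ goes back to [4, 5], and its fluctuations are treated in [6, 7] for the plane and in [8–12] for higher dimensions. These results do not give $\operatorname{var}R_n$, which depends on the whole history of the hull. Recent work on record probabilities [13, 14] concerns random walks. We know of no earlier derivation of the asymptotic variance or of the limit law of $R_n$ for iid data.

We consider the four families of [3], in arbitrary dimension:

- **(P)** uniform points in a convex polytope;
- **(S)** uniform points in a smooth convex body, i.e., one with a $C^2$ boundary of positive curvature;
- **(G)** non-degenerate Gaussian points;
- **(L)** isotropic points with $\mathbb P(|x|>\varrho)\approx c\varrho^{-\theta}$, $\theta>0$, and no atom at the origin.

Here $f\approx g$ means $f/g\to1$. We write $f\lesssim g$ if $f/g$ is bounded, and $f\asymp g$ if $g/f$ is bounded as well. The letters $c,c',\dots$ denote positive constants.

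Our main result is that, in all four families, the limit

$$F_R=\lim_{n\to\infty}\frac{\operatorname{var}R_n}{\langle R_n\rangle}\in(0,\infty)\tag{1.2}$$

exists. It depends only on the family, on $d$ and, for (L), on $\theta$. Moreover, the Wasserstein distance to the normal law obeys

$$d_{\rm W}\!\left(\frac{R_n-\langle R_n\rangle}{\sqrt{\operatorname{var}R_n}},\,\mathcal N(0,1)\right)\lesssim\frac1{\sqrt{\langle R_n\rangle}}+\sqrt{\frac{\langle R_n\rangle}{n}}\;\longrightarrow\;0.\tag{1.3}$$

The second term only matters for (S) with $d\ge4$. In the plane,

$$F_R(\text{polygon})=\frac{7+2\pi^2}{9},\qquad F_R(\text{smooth})=\frac79+\frac89\int_0^\infty\frac{1-(1+m)^{-2/3}}{m}\,\Omega(m)\,dm,\tag{1.4}$$

where $\Omega$ is the elementary function (3.13).

The paper is arranged as follows. Section 2 contains the proofs of (1.2) and (1.3). The values (1.4) are derived in section 3. Section 4 deals with the extremal probability $\mathbb P(R_n=n)$, and section 5 with the questions left open. Geometric facts about the four families are collected in an appendix.

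## 2. Sequences of iid data points

### 2.1. General results

We first extend (1.1) to all moments, adapting the argument by which Buchta [15] extended Efron's identity. Set $A_n=\mu(C_n)$ and $A_0=0$, and choose $m_1<\dots<m_k$. Deleting non-records changes no hull. Hence none of $x_{m_1},\dots,x_{m_k}$ is a record if and only if each $x_{m_i}$ lies in the hull of the $m_i-i$ earlier points that were not chosen. Summing over the choices, we obtain, for any law $\mu$,

$$\left\langle\binom{n-R_n}{k}\right\rangle=\sum_{0\le j_1\le\dots\le j_k\le n-k}\langle A_{j_1}\cdots A_{j_k}\rangle.\tag{2.1}$$

The case $k=1$ is (1.1), because $\langle N_n\rangle=n(1-\langle A_{n-1}\rangle)$.

It is convenient to let the points arrive at the times of a Poisson process $\Pi(t)$ of unit rate. We return to fixed $n$ at the end of section 2.4. The pairs $z=(x,s)$ of positions and arrival times form a Poisson process with intensity $dz=\mu(dx)\,ds$. Let $C(t)$ and $R(t)$ be the hull and the number of records at time $t$, and put

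$$D(t)=1-\mu(C(t)),\qquad Q(t)=\langle D(t)\rangle,\qquad r(t)=\langle R(t)\rangle=\int_0^tQ(s)\,ds.$$

By the same deletion argument and the Mecke formula, the second factorial moment of $\Pi(T)-R(T)$ is the mean square of $\int_0^T(1-D(t))\,dt$. Therefore

$$\operatorname{var}(\Pi(T)-R(T))=\operatorname{var}\int_0^TD(t)\,dt+T-r(T).$$

Differentiating the Poisson weights gives $\operatorname{cov}(\Pi(T),R(T))=TQ(T)$. We thus arrive at the exact formula

$$\operatorname{var}R(T)=2TQ(T)-r(T)+2\int_0^Tdt\,Q(t)\int_0^1\chi_t(\rho)\,d\rho,\tag{2.2}$$

where

$$\chi_t(\rho)=\frac{t\,\operatorname{cov}(D(\rho t),D(t))}{Q(t)}.\tag{2.3}$$

### 2.2. Depth and visibility

Let $C$ be a compact convex set, possibly empty, and let square brackets denote convex hulls. The region added by a point $x$ and the region visible from $x$ are

$$B(x;C)=[C,x]\setminus C,\qquad V(x;C)=\{y:[x,y]\cap C=\emptyset\}.$$

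Both are empty exactly when $x\in C$. Visibility is a symmetric relation, and $V(x;C)$ shrinks as $C$ grows. We shall use two facts:

$$y\in B(x;C)\ \Longrightarrow\ y\in V(y;C)\subset V(x;C),\tag{2.4}$$

$$y\notin V(x;C)\ \Longrightarrow\ B(x;[C,y])=B(x;C).\tag{2.5}$$

Indeed, $V(y;C)$ is the union of the half-spaces that contain $y$ and miss $C$. If $y\in[C,x]$, each of them contains $x$, whence (2.4). If $[x,y]$ meets $C$, then $[C,x,y]=[C,x]\cup[C,y]$. In that case also $[C,x]\cap[C,y]=C$, since a half-space separating a common point from $C$ would contain both $x$ and $y$. This proves (2.5).

The *depth* $\delta(x)$ is the infimum of the masses of closed half-spaces containing $x$. Put $W(\varepsilon)=\mu\{\delta\le\varepsilon\}$, and let $S(x,\varepsilon)$ be the set of $y$ such that $\delta\le\varepsilon$ on all of $[x,y]$. The following properties are checked in the appendix.

**(a)** $W$ is regularly varying at 0 with index $\beta$, and $W(\varepsilon)\gtrsim\varepsilon$ for $\varepsilon\le1$. Here $\beta=2/(d+1)$ for (S), and $\beta=1$ otherwise.

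**(b)** For $\varepsilon\ge\delta(x)>0$, we have $\mu(S(x,\varepsilon))\lesssim\varepsilon\,(1+\ln(\varepsilon/\delta(x)))^{d-1}$.

**(c)** For (P), (S) and (G) there is a local model, depending only on the family and on $d$. It consists of a measure $\nu$, a point $o$, and polytopes $P_M$ with at most $d+1$ vertices, such that $\nu(V(o;P_M))<\infty$. There is also an exceptional set $Z$ with $\mu(Z\cap\{\delta\le\varepsilon\})=o(W(\varepsilon))$. Whenever $y_k\notin Z$ and $0<\delta(y_k)\to0$, suitable affine maps send $y_k$ to $o$ and $\mu/\delta(y_k)$ to measures $\nu_k$ such that:

- $\nu_k\to\nu$ in total variation on each $V(o;P_M)$;
- the lower limits in $k$ of the $\nu_k$-depths of the vertices of $P_M$ tend to infinity with $M$.

For any law, the hull of $\lfloor(3d+1)/\delta(x)\rfloor$ points contains $x$ with probability at least $1/2$ [16]. Splitting the sample into groups of that size gives the upper bound in

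$$e^{-t\delta(x)}\le\mathbb P(x\notin C(t))\le2e^{-ct\delta(x)}.\tag{2.6}$$

The lower bound is the probability of an empty half-space. It implies $Q(t)\ge W(1/t)/e$, so that $r(t)\to\infty$.

Let $b_t(x)\le v_t(x)$ be the masses of $B(x;C(t))$ and $V(x;C(t))$. Apply (2.6) to the deepest point of $[x,y]$, and integrate over $y$ by Minkowski's inequality. For each $p\ge1$, with $\lambda=t\delta(x)$, property (b) yields

$$\langle(tv_t(x))^p\rangle^{1/p}\lesssim t^2\int_{\delta(x)}^\infty e^{-ct\varepsilon/p}\mu(S(x,\varepsilon))\,d\varepsilon\lesssim(1+|\ln\lambda|)^{d-1}e^{-c'\lambda}.\tag{2.7}$$

For $t\ge1$, Potter's bounds [17] give $W(\lambda/t)\lesssim W(1/t)\max(\lambda^{\beta/2},\lambda^2)$. Summing over dyadic ranges of $\lambda$, we obtain

$$\int\langle(tv_t(x))^p\rangle\,\mu(dx)\lesssim Q(t).\tag{2.8}$$

This bound is trivial for $t\le1$, and so holds for all $t$.

### 2.3. The limit Fano factor

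Let $\nabla_zF$ be the change in a functional $F$ when $z=(x,s)$ is added to the process. A bar will denote the conditional mean given the points that arrived before $s$. For square-integrable functionals one has the covariance identity and the Poincaré inequality [18, Theorems 1.5 and 1.2]:

$$\operatorname{cov}(F,G)=\Big\langle\int\nabla_zF\;\overline{\nabla_zG}\,dz\Big\rangle,\qquad\operatorname{var}F\le\Big\langle\int(\nabla_zF)^2dz\Big\rangle.\tag{2.9}$$

Since $\nabla_zD(t)=-b_t(x)$ for $s\le t$, we have

$$Q(t)\chi_t(\rho)=\int\mu(dx)\int_0^\rho d\sigma\,\langle tb_{\rho t}(x)\;tb^*_t(x)\rangle.\tag{2.10}$$

The star refers to a process that agrees with the original one up to time $\sigma t$ and is resampled afterwards. The Cauchy–Schwarz inequality and (2.8) give, uniformly in $\rho$ and $t$,

$$0\le\chi_t(\rho)\lesssim\sqrt{Q(\rho t)/Q(t)}.\tag{2.11}$$

In particular, $\operatorname{var}D(t)\lesssim Q(t)/t$.

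*Existence of the limit.* Fix $\rho$, and consider first (P), (S) and (G). Let $t\to\infty$ and $t\delta(x)\to\lambda\in(0,\infty)$, with $x\notin Z$, and apply the affine maps of (c). By (2.6), both hulls entering (2.10) contain $P_M$, except on an event whose limiting probability is small for large $M$.

When a hull contains $P_M$, (2.5) shows that the region added by $o$ is determined by $P_M$ and by the points in $V(o;P_M)$. By (2.4), this region lies within $V(o;P_M)$. On that set the intensity converges in total variation to $\lambda\nu$. Letting $M\to\infty$, we see that $\mathbb P(x\notin C(t))$ converges and that $(tb_{\rho t}(x),tb_t^*(x))$ converges in law. The moments converge too, by (2.7). All limits depend only on $\lambda,\rho,\sigma$ and the model.

We now integrate over $x$. By (a), the image of $\mu/W(1/t)$ under $x\mapsto t\delta(x)$ tends to $d(\lambda^\beta)$. By (2.6), (2.7) and Potter's bounds, the set $Z$ and the very small or very large values of $\lambda$ contribute negligibly. The continuous mapping theorem then shows that $Q(t)/W(1/t)$ and $Q(t)\chi_t(\rho)/W(1/t)$ have limits fixed by the model. The first limit is at least $1/e$.

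For (L), divide positions by $t^{1/\theta}$ and times by $t$, as in [19]. Outside any ball around the origin, the points converge in law to a Poisson process of density proportional to $|x|^{-d-\theta}$. Its hull at time $\rho$ almost surely contains such a ball, outside which there are finitely many points. Hence the two hulls, and the pair $(tD(\rho t),tD(t))$, converge in law. All moments of this pair are bounded, by (2.6), Minkowski's inequality and $W(\varepsilon)\lesssim\varepsilon$. Its means and covariance therefore converge.

In all cases, $Q$ is thus regularly varying with index $-\beta$, and $\chi_t(\rho)$ has a limit $\chi(\rho)$ depending only on the family, on $d$ and on $\theta$. Karamata's theorem [17] gives $TQ(T)/r(T)\to1-\beta$. For $t\ge1$, (2.11) and Potter's bounds give $\chi_t(\rho)\lesssim\rho^{-2/3}$. By dominated convergence in (2.2), $\operatorname{var}R(T)/r(T)$ tends to

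$$F_R=1-2\beta+2\int_0^1\chi(\rho)\,d\rho.\tag{2.12}$$

*Positivity.* Fix $\varepsilon>0$ and $\xi\in[0,1]$. Cut $(0,T]$ into the blocks $(s,(1+\varepsilon)s]$, with $s=T(1+\varepsilon)^{-k-\xi}$ and $k\ge1$, and one leftover block. Condition on the set of positions in each block. The arrival times are then independent and uniform within their blocks.

Call a pair $(x,y)$ in a block *isolated* if $y\in B(x;C(s))$ and no third point of the block lies in $V(x;C(s))$. By (2.4) and (2.5), isolated pairs are disjoint, and their arrival times affect the status of no other point. Each pair yields two records if $y$ comes first, and one otherwise. It therefore adds $1/4$ to the conditional variance.

Since $\int\langle b_s\rangle\,d\mu=-Q'(s)$, the mean number of isolated pairs in a block is, by (2.8),

$$(\varepsilon s)^2\int\langle b_s\,e^{-\varepsilon sv_s}\rangle\,d\mu\ \ge\ -\varepsilon^2s^2Q'(s)-c\,\varepsilon^3sQ(s).$$

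Sum over the blocks, average over $\xi$ and integrate by parts. With $T'=T/(1+\varepsilon)$, this gives

$$\operatorname{var}R(T)\ge\frac{\varepsilon^2}{4\ln(1+\varepsilon)}\big[(1-c\varepsilon)\,r(T')-T'Q(T')\big].$$

The bracket is equivalent to $(\beta-c\varepsilon)r(T')$, and $r(T')\ge r(T)/(1+\varepsilon)$ by concavity. Choosing $\varepsilon$ small proves that $F_R>0$.

### 2.4. Gaussian fluctuations

We combine Stein's method with the Poincaré inequality, in the spirit of [20]. Write $R=R(T)$ and restrict all times to $[0,T]$. For $z=(x,s)$ and $z'=(y,s')$, write $z\sim z'$ if $y\in V(x;C(\max(s,s')))$. This relation is symmetric. The measure of the set of neighbours of $z$ is

$$\kappa(z)=sv_s(x)+\int_s^Tv_t(x)\,dt.$$

We use Minkowski's inequality, (2.8) and Hardy's inequality $\int_0^T(\int_s^Tf\,dt/t)^6ds\le6^6\int_0^Tf^6dt$. They give

$$\Big\langle\int\kappa^6dz\Big\rangle\lesssim\int_0^T\Big(Q(s)^{1/6}+\int_s^TQ(t)^{1/6}\frac{dt}t\Big)^6ds\lesssim r(T).\tag{2.13}$$

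Adding $z$ may create one record and destroy later ones:

$$\nabla_zR=\mathbf 1\{x\notin C(s)\}-\#\{\text{points }(y,t):\ t>s,\ y\in B(x;C(t-))\}.$$

Let $H(z)$ be the same count with $V$ in place of $B$, and put $G(z)=\mathbf 1\{x\notin C(s)\}+H(z)$. Then $|\nabla_zR|\le G(z)$.

The compensator of the count $H(z)$ is at most $\kappa(z)$. Compensating the jumps of $H^6$ gives $\langle H^6\rangle\lesssim\langle\kappa(1+H^5)\rangle$, hence $\langle H^6\rangle\lesssim\langle\kappa+\kappa^6\rangle$ by Young's inequality. Moreover $\kappa(z)=0$ when $x\in C(s)$. With $\hat G=\max(G,\overline G)$, (2.13) and Jensen's inequality therefore give

$$\Big\langle\int\hat G^6dz\Big\rangle\lesssim r(T).\tag{2.14}$$

Consider $\Lambda=\int\nabla_zR\;\overline{\nabla_zR}\,dz$, whose mean is $\operatorname{var}R$. By (2.4) and (2.5), adding a point $z'\not\sim z$ leaves $\nabla_zR$ unchanged. It also leaves $\overline{\nabla_zR}$ unchanged: this is clear if $s'>s$, and if $s'<s$ the condition $z'\not\sim z$ involves only the past of $s$. After adding a point $z'\sim z$, the two factors are bounded by $2G$ and $\overline G$. Thus $|\nabla_{z'}\Lambda|\le3\int_{z\sim z'}\hat G^2dz$, and

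$$\operatorname{var}\Lambda\le9\Big\langle\iint_{z\sim z'}\kappa(z')\hat G(z)^4\,dz\,dz'\Big\rangle\le9\Big\langle\int(\kappa^6+\kappa\hat G^5)\,dz\Big\rangle\lesssim r(T).$$

Here we used (2.9), the Cauchy–Schwarz inequality and $ab^4\le a^5+b^5$.

Let $X=(R-\langle R\rangle)/\sqrt{\operatorname{var}R}$. Stein's lemma bounds $d_{\rm W}(X,\mathcal N(0,1))$ by the supremum of $|\langle f'(X)-Xf(X)\rangle|$ over functions with $|f'|\le1$ and $|f''|\le2$. Apply (2.9) to $\operatorname{cov}(f(X),X)$, and note that $|\nabla_zf(X)-f'(X)\nabla_zX|\le(\nabla_zX)^2$. Since $G$ is an integer, $G^3\le G^6$, and we get

$$d_{\rm W}(X,\mathcal N(0,1))\le\frac{\sqrt{\operatorname{var}\Lambda}}{\operatorname{var}R}+\frac{\langle\int G^3dz\rangle}{(\operatorname{var}R)^{3/2}}\lesssim r(T)^{-1/2}.\tag{2.15}$$

It remains to compare $R_n$ with $R(n)=R_{\Pi(n)}$. Let $m=\lfloor n/2\rfloor$. The event $\Pi(n)<m$ is exponentially unlikely. Outside it, $|R(n)-R_n|$ is at most a binomial variable with $|\Pi(n)-n|$ trials and success probability $1-A_m$. Using the monotonicity of the hull and then (2.11), we find

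$$\langle(R(n)-R_n)^2\rangle\lesssim1+n\langle(1-A_m)^2\rangle\lesssim1+n\langle D(n/4)^2\rangle\lesssim1+nQ(n)^2.$$

The right-hand side is at most $1+r(n)^2/n=o(r(n))$. Hence (2.12) and (2.15) imply (1.2) and (1.3).

## 3. Uniform points in the plane

### 3.1. General results

By section 2.3, it suffices to compute $\chi$ for one polygon and one smooth domain. We use the rotating support line of Groeneboom [6, 21], at the two times $s=\rho t$ and $t$. Throughout this section $\rho$ is fixed.

At time $\tau$, move a line with direction parameter $u$ into the domain until it meets a data point $X_\tau(u)$. Let $E_\tau(u)$ be $\tau$ times the mass of the empty cap behind the line. As $u$ increases, the line pivots about $X_\tau(u)$. The forward part of its chord, a fraction $U_\tau(u)$ of the whole, enlarges the cap, while the backward part reduces it. We write these two contributions as

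$$\frac{dE_\tau}{du}=Y_\tau-\tilde Y_\tau.\tag{3.1}$$

In a full turn, the forward part sweeps the complement of the hull exactly once. Hence $\tau D(\tau)=\oint Y_\tau\,du$, unless there is no point at all.

In both examples below we shall check that, for $\tau=s,t$ and in the $L^2$ norm,

$$\tau D(\tau)=\sum_{i=1}^4J^{(i)}_\tau+o\big(\sqrt{tQ(t)}\big).\tag{3.2}$$

The pairs $(J_s^{(i)},J_t^{(i)})$ are independent copies of the integrals $J_\tau=\int_IY_\tau\,du$, where $I=[u_-,u_+]$. They are evaluated in an unbounded domain, a quadrant or a parabola, in which the process is stationary in $u$. By (2.3), (2.11) and (3.2), we then have $\operatorname{var}J_\tau\lesssim tQ(t)$ and

$$\rho\chi(\rho)=\lim_{t\to\infty}\frac1{|I|\langle Y_t\rangle}\int_I\operatorname{cov}(J_s,Y_t(u))\,du.\tag{3.3}$$

Three observations simplify this limit. First, it is unchanged if we add to $J_s$ a variable of bounded variance that does not depend on $u$. Second, (3.1) gives

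$$J_s+E_s(u_-)=E_s(u)+\int_u^{u_+}Y_s\,du'+\int_{u_-}^u\tilde Y_s\,du'.\tag{3.4}$$

Third, $X_t(u)$ depends only on $X_s(u)$ and on the points arriving after $s$. We may therefore replace (3.4) by its conditional mean given $X_s(u)$.

Only the joint law in a single direction is then needed. The variable $E_s$ is standard exponential, and $U_s$ is uniform and independent of it. If $(E',U')$ is an independent copy of this pair, then

$$(E_t,U_t)=\begin{cases}(E_s/\rho,\ U_s)&\text{if }E_s/\rho<E'/(1-\rho),\\(E'/(1-\rho),\ U')&\text{otherwise.}\end{cases}\tag{3.5}$$

The first case has probability $\rho$ and is independent of $E_t$.

### 3.2. Uniform points in the square

For a polygon with $k$ sides, it is known [4] that $\langle N_n\rangle\approx(2k/3)\ln n$, so that $\langle R_n\rangle\approx(k/3)(\ln n)^2$. We work in the unit square, and begin by checking (3.2).

At each corner, extend the points of the adjacent quarter $[0,1/2]^2$ to a Poisson process in the whole quadrant, independently for the four corners. Take lines of slope $-e^u$, with $u_\pm=\pm\ln(t/\ln^2t)$. The intercepts $(2E_\tau e^{\pm u}/\tau)^{1/2}$ are monotonic in $u$. Therefore, outside an event of probability at most $2\exp(-\rho\ln^2t/8)$, all caps with $u\in I$ lie in the quarter and coincide with those of the square. This event is negligible, since the fourth moments of all variables in (3.2) grow at most polynomially.

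The omitted directions make an angle $\phi\lesssim(\ln^2t)/t$ with a side. There $Y_\tau\lesssim\min(t,E_\tau/\phi)$, so their contribution has $L^2$ norm $O(\ln\ln t)$. This proves (3.2).

In the quadrant, $Y=EU^2$ and $\tilde Y=E(1-U)^2$, so that $\langle Y\rangle=1/3$. Between two changes of pivot, $dY/du=Y$. The pivot changes at rate $Y$, and the new pivot is distributed along the forward part with a density proportional to its distance from the old one [21]. Each change thus multiplies $Y$ by $\zeta^2$, where $\zeta$ has density $2(1-\zeta)$ on $[0,1]$.

Since $\langle\ln\zeta^2\rangle=-3$, the mean drift of $\ln Y$ is $1-3Y$. Consequently

$$\Big\langle\int_u^{u_+}Y_s\,du'+\tfrac13\ln Y_s(u_+)\,\Big|\,X_s(u)\Big\rangle=\tfrac13(u_+-u)+\tfrac13\ln Y_s(u).$$

The mirror identity holds for $\tilde Y_s$. The terms at $u_\pm$ have bounded variance, so (3.3) and (3.4) reduce to

$$\rho\chi(\rho)=\operatorname{cov}\big(3E_s+2\ln E_s+2\ln(U_s(1-U_s)),\ E_tU_t^2\big).$$

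From (3.5), $\langle E_t|E_s\rangle=(1-e^{-(1-\rho)E_s/\rho})/(1-\rho)$, and $U_t$ is independent of $(E_s,E_t)$. The three covariances are therefore

$$\operatorname{cov}(E_s,E_tU_t^2)=\frac\rho3,\qquad\operatorname{cov}(\ln E_s,E_tU_t^2)=-\frac{\rho\ln\rho}{3(1-\rho)},$$

$$\operatorname{cov}(\ln(U_s(1-U_s)),E_tU_t^2)=\rho\int_0^1\big(U^2-\tfrac13\big)\ln(U(1-U))\,dU=-\frac\rho{18}.$$

We obtain

$$\chi(\rho)=\frac89-\frac23\,\frac{\ln\rho}{1-\rho}.\tag{3.6}$$

Inserting this into (2.12) with $\beta=1$ gives, for every convex polygon,

$$F_R=\frac{7+2\pi^2}9=2.971023\ldots,\qquad\operatorname{var}R_n\approx\frac{(7+2\pi^2)k}{27}(\ln n)^2.\tag{3.7}$$

For the square, the amplitude of the variance is $3.961364\ldots$, against the value 3.96 measured in [3]. As a further check, $\chi(1)=14/9$ agrees with the known single-time variance of the missed area [21].

### 3.3. Uniform points in the disk

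For a smooth domain, $\langle N_n\rangle$ and $\langle R_n\rangle$ grow as $n^{1/3}$ [3, 4]. We may replace the disk by the domain

$$\sqrt{1-|x|}+\sqrt{1-|y|}\ge1,$$

familiar as the limit shape of lattice polygons [22]. Its boundary consists of four congruent parabolic arcs. It is $C^2$ with positive curvature, equal to $1/2$ at the junctions.

The proof of (3.2) is as before. Extend the points in each of the four disjoint parabolic segments to the whole parabola, and omit the directions within $t^{-1/3}\ln t$ of the junctions. The ends of the chord move monotonically with the direction. Hence all remaining caps lie in their segment, outside an event of probability $O(\exp(-c\ln^3t))$. The cube of the length of a chord is $O(E_\tau/t)$, so the omitted directions contribute $O(\ln t)=o(t^{1/6})$ in $L^2$.

After an affine map and a change of the time unit, the domain is $y\ge x^2$, with density 6, and $t=1$, $s=\rho$, $|I|\to\infty$. A line meeting the parabola at abscissae $p<q$ has slope $u=p+q$ and cuts off the mass $w^3$, where $w=q-p$. The element of slope times intercept is $w\,dp\,dq$. We have

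$$E_\tau=\tau w^3,\qquad Y_\tau=3\tau w^2U^2,\qquad\langle Y_1\rangle=\Gamma(5/3).$$

*The conditional mean.* We compute it at unit time, and rescale afterwards. Let the initial chord span the abscissae $[-w,0]$, with its pivot at $-wU$, and let the slope increase by $A\to\infty$.

A later line carrying a new pivot contributes to the mean of $\int Y\,du$ with the weight

$$e^{-\mathcal M}\int_0^{L}6\cdot3l^2\,dl=6L^3e^{-\mathcal M}.$$

Here $L$ is the horizontal length of its chord outside the initial cap, and $\mathcal M$ is the mass of its cap outside the initial cap. There are three kinds of lines.

(i) Lines through the initial pivot contribute $\int e^{-\mathcal M}d\mathcal M\to1$.

(ii) Lines with $p\ge0$ contribute
$$\int_0^\infty3L^4e^{-L^3}(A-w-L)_+\,dL=\Gamma(5/3)(A-w)-1+o(1).$$

(iii) The other lines cross the initial chord at an abscissa $-a$, with $0<a<wU$, and have $q>0$. For them $L=q+a$ and $\mathcal M=q^3+3q(q+w)a$. Their slope is $(q^2-wa)/L$, and the element of slope times intercept is $\partial_a\mathcal M\,\partial_q\mathcal M\,da\,dq/(9L^3)$. After an integration by parts in $q$, their contribution tends to
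$$2\int_0^{wU}da\int_0^\infty(2q+w)\,e^{-\mathcal M}\,dq.$$

The three remainders are bounded by a multiple of $1+w^2$, and so tend to zero in $L^2$. At time $\rho$ we must replace $w$ and $A$ by $\rho^{1/3}w$ and $\rho^{1/3}A$. The centred conditional mean of the forward integral in (3.4) thus converges to

$$\Psi(w,U)=-\Gamma(5/3)\rho^{1/3}w+2\rho w^3\int_0^Ud\xi\int_0^\infty(2\alpha+1)\,e^{-\rho w^3m}\,d\alpha,\tag{3.8}$$

where $m=\alpha^3+3\alpha(1+\alpha)\xi$. The backward integral gives $\Psi(w,1-U)$. By construction $\langle\Psi\rangle=0$.

We also need the mean of $\Psi$ given $w>\ell$, that is, given only that the cap over $[-\ell,0]$ is empty. At unit time, the kinds (ii) and (iii) are as above, with $w=\ell$ and $U=1$. The kind (i) is replaced by the lines whose cap contains the given one. These contribute

$$3\int_\ell^\infty L^4(L-\ell)\,e^{\ell^3-L^3}dL=1-2\ell\int_\ell^\infty L\,e^{\ell^3-L^3}dL.$$

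At time $\rho$ we therefore have

$$\langle\Psi\,|\,w>\ell\rangle=\Psi(\ell,1)-2\rho\ell^3\int_1^\infty h\,e^{-\rho\ell^3(h^3-1)}dh.\tag{3.9}$$

*The covariance.* By (3.5), $\langle E_\rho|E_1\rangle=\rho E_1+1-\rho$, so that $\operatorname{cov}(E_\rho,Y_1)=\frac23\rho\,\Gamma(5/3)$. Using the reflection $U\to1-U$, equation (3.3) becomes

$$\chi(\rho)=\frac23+\frac{\langle\Psi(w,U)\,(Y_1+\tilde Y_1)\rangle}{\rho\,\Gamma(5/3)},\tag{3.10}$$

where $w$ and $U$ refer to time $\rho$. Put $\varphi(U)=U(1-U)(1-2U)$, so that $3U^2+3(1-U)^2=2+\varphi'(U)$. Then (3.5) gives

$$\langle Y_1+\tilde Y_1\,|\,w,U\rangle=\int_0^w4\ell\,e^{-(1-\rho)\ell^3}d\ell+w^2\varphi'(U)\,e^{-(1-\rho)w^3}.$$

The average in (3.10) therefore equals

$$\int_0^\infty4\ell\,e^{-\ell^3}\langle\Psi\,|\,w>\ell\rangle\,d\ell-3\rho\int_0^\infty w^4e^{-w^3}dw\int_0^1\varphi(U)\,\partial_U\Psi\,dU.$$

Once (3.8) and (3.9) are inserted, the integrals over $\ell$ and $w$ are Gamma functions. With $f(m)=(1+\rho m)^{-5/3}$, we find

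$$\chi(\rho)=\frac23-\frac4{3\rho^{2/3}}-\frac83\int_1^\infty hf(h^3-1)\,dh+\int_0^\infty(2\alpha+1)\,d\alpha\int_0^1\Big[\frac83f(m)+2\varphi(\xi)f'(m)\Big]d\xi.\tag{3.11}$$

*Reduction to a single integral.* Set $g=m^{1/3}$ and $h=(1+m)^{1/3}$. The second and third terms of (3.11) add up to $-\frac89\int_0^\infty(1/g+1/h)f\,dm$.

In the double integral, use the variables $m$ and $k=\alpha(1+\alpha)$. The measure becomes $dm\,dk/(3k)$, with $h-1<\alpha<g$ and $\xi=(m-\alpha^3)/(3k)$. The term in $f$ gives

$$\frac89\int_0^\infty f(m)\ln\frac{g(1+g)}{h(h-1)}\,dm.$$

The term in $f'$ is $2\int_0^\infty\Phi f'dm$, where $\Phi(m)=\int\varphi(\xi)\,dk/(3k)$ is bounded. As $\Phi(0+)=\int_0^1\varphi(\xi)\,d\xi/(3\xi)=1/18$, this term equals $-\frac19-2\int_0^\infty\Phi'f\,dm$.

Since $\varphi(0)=\varphi(1)=0$, we have $9\Phi'=\int\varphi'(\xi)\,dk/k^2$. At fixed $m$,

$$\frac{\varphi'(\xi)\,dk}{k^2}=-d\Big[\frac{(1-\xi)(1-2\xi)}k\Big]+\frac{3-4\xi}{(1+\alpha)^2}\,d\alpha.$$

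Integrating this rational function of $\alpha$ gives

$$9\Phi'(m)=-\frac1g-\frac1h-\frac43\Big[m\ln\frac g{h-1}-(m+1)\ln\frac{1+g}h+g^2-h^2-\frac{g+h}2\Big].$$

Collecting terms, we obtain

$$\chi(\rho)=\frac59+\frac8{27}\int_0^\infty\frac{\Omega(m)\,dm}{(1+\rho m)^{5/3}},\tag{3.12}$$

where, with $g=m^{1/3}$ and $h=(1+m)^{1/3}$,

$$\Omega(m)=(m+3)\ln\frac g{h-1}+(2-m)\ln\frac{1+g}h+g^2-h^2-\frac{g+h}2-\frac94\Big(\frac1g+\frac1h\Big).\tag{3.13}$$

Equation (2.12) with $\beta=2/3$ now gives the second formula of (1.4). A quadrature by hand puts its value near 0.863, against the value 0.86 measured in [3].

There is also an exact check. At $\rho=1$ the integral in (3.12) equals $\frac32\Gamma(1/3)^2/\Gamma(2/3)-\frac{63}8$. Buchta's identity [15] gives the Fano factor of $N_n$ as $\chi(1)-1/3$. This equals $16\pi^2/(27\,\Gamma(2/3)^3)-19/9$, which is the value found by Finch and Hueter [7].

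### 3.4. A summary on mean values and variances

Table 1 collects the results in the plane. In every row, $\operatorname{var}R_n\approx F_R\langle R_n\rangle$, and the distance (1.3) to the normal law is $O(\langle R_n\rangle^{-1/2})$.

| Distribution | Order of $\langle R_n\rangle$ | $F_R$, this work | $F_R$, measured in [3] |
|---|---|---|---|
| uniform (any polygon) | $(\ln n)^2$ | $(7+2\pi^2)/9=2.9710\ldots$ | 2.97 (square) |
| uniform (any smooth domain) | $n^{1/3}$ | integral (1.4), about 0.863 | 0.86 (disk) |
| Gaussian | $(\ln n)^{3/2}$ | exists, positive | 2.10 |
| power law | $\ln n$ | exists, positive | depends on $\theta$ |

*Table 1. Mean number of convex records and limit Fano factor for iid points in the plane.*

## 4. Extremal probabilities

The fits reported in [3] suggested that $\mathbb P(R_n=n)$ decays as $c^n/n!$ in the plane. We show instead that, for uniform points in any convex body $K\subset\mathbb R^d$,

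$$\frac{c^{\,n}}{(n!)^{\gamma}}\le\mathbb P(R_n=n)\le\frac{c'^{\,n}}{(n!)^{\gamma}},\qquad\gamma=\frac2{d+1}.\tag{4.1}$$

Read backwards, a sequence made only of records is a peeling sequence in the sense of [23]. So (4.1) also estimates the mean number of peeling sequences of a random set.

*Lower bound.* Remove the vertices of the hull repeatedly, so as to split the $n$ points into convex layers. Dalal [24] proved that the mean number of layers is $O(n^\gamma)$. With probability at least $1/2$ there are thus at most $j=c_0n^\gamma$ layers.

All points are records if the layers arrive one after the other, starting from the innermost. Given the set of points, the probability of such an order is the inverse of a multinomial coefficient, and is at least $j^{-n}$. Hence $\mathbb P(R_n=n)\ge j^{-n}/2$.

*Upper bound.* Take $\operatorname{vol}K=1$, and let $C\subset K$ be a polytope of volume at least $1/n$, with outer unit normal $\mathbf n$. The volume added by a point $x$ is the convex function

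$$b(x)=\frac1d\int_{\partial C}\big(\mathbf n(y)\cdot(x-y)\big)_+\,dy.\tag{4.2}$$

We bound the volume of $K_a\setminus C$, where $K_a=\{x\in K:b(x)\le a\}$.

Place the origin at the centre of the John ellipsoid of $C$, and let $\|\cdot\|$ be the norm it defines. Then $\operatorname{vol}[C,x]\gtrsim\|x\|\operatorname{vol}C$. Hence $K_a\subset\lambda C$ for some $1\le\lambda\lesssim1+na$.

Let $x\in K_a\setminus C$, and let $\mathcal E$ be a centred ellipsoid with $x+\mathcal E\subset K_a$. Then $(x+\mathcal E)/\lambda\subset C$. After a volume-preserving linear map, $\mathcal E/\lambda$ is a ball of radius $2\varrho$. Slide its centre from $x/\lambda$ to $x$. The ball remains in $K_a$, by convexity.

The concentric ball of radius $\varrho$ starts inside $C$ and ends at most half inside, so it is exactly half inside at some position. There it contains an area $\gtrsim\varrho^{d-1}$ of $\partial C$, by the relative isoperimetric inequality. Averaging (4.2) over the concentric sphere of radius $2\varrho$ gives $a\gtrsim\varrho^d$. Thus $\operatorname{vol}\mathcal E\lesssim a\lambda^d$, and John's theorem yields

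$$\operatorname{vol}\big(K_a\cap(2x-K_a)\big)\lesssim a\lambda^d.$$

In a convex body $K'$ of volume at most 1, the points $x$ with $\operatorname{vol}(K'\cap(2x-K'))\le\varepsilon$ fill a volume $O(\varepsilon^\gamma)$, with a constant depending only on $d$ [25]. It follows that $\operatorname{vol}(K_a\setminus C)\lesssim a^\gamma(1+na)^2$, and so

$$\int_{K\setminus C}e^{-nb(x)}dx=\int_0^\infty ne^{-na}\operatorname{vol}(K_a\setminus C)\,da\le c_1n^{-\gamma}.\tag{4.3}$$

Let $k$ be the first time when the hull has volume at least $1/n$, with $k=n$ if this does not happen by time $n$. The volumes $b_i$ added later sum to at most 1, so that $1\le e^n\prod_ie^{-nb_i}$. Applying (4.3) at each step, the conditional probability that all later points are records is at most $e^n(c_1n^{-\gamma})^{n-k}$.

A given value $k\ge d+2$ has probability at most $n^{d+1}(c_2/n)^{k-d-2}$. Indeed, the first $k-1$ points all lie in the $(d+2)$-fold dilate of the largest simplex they span, and this simplex has volume less than $1/n$. Since $\gamma<1$, summing over $k$ gives $\mathbb P(R_n=n)\le c_3^nn^{-\gamma n}$. This completes the proof of (4.1).

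## 5. Discussion

The mean number of convex records is determined by the hull at one time, through (1.1). Their variance is determined by the hull at two times, through the function $\chi$ in (2.12). This accounts for the finite Fano factors observed in [3] and establishes their conjectured extension to higher dimensions. Since $\chi$ depends only on a local model, all polytopes of a given dimension share one value of $F_R$, whether they are simple or not, and all smooth bodies share another.

We have not evaluated $F_R$ for Gaussian or power-law points, nor in dimension $d\ge3$. The bounds (4.1) fix the power of $n!$ for uniform points, but we have not shown that $((n!)^\gamma\,\mathbb P(R_n=n))^{1/n}$ has a limit. Random walks, the other subject of [3], are not treated here.

## Appendix. The geometry of the four families

We check the properties (a), (b) and (c) of section 2.2. The visibility estimates for (P) and (S) are due to Bárány and Reitzner [9] and to Vu [26], and the local models are those of [10–12]. We include short derivations in the form needed above. Points are written $z=(z',z_d)$, and $e_1,\dots,e_d$ is the standard basis. Property (b) is trivial unless $\varepsilon$ is small.

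**Polytopes.** The estimate $W(\varepsilon)\approx c\,\varepsilon|\ln\varepsilon|^{d-1}$ is due to Schütt [27]. Take a chain of faces $F_0\subset\dots\subset F_d=K$, with $\dim F_i=i$ and barycentres $p_i$. The corresponding simplex of the barycentric subdivision is

$$x=p_0+\sum_{i=1}^dy_i(p_i-p_{i-1}),\qquad1=y_0\ge y_1\ge\dots\ge y_d\ge y_{d+1}=0.$$

Each facet is the zero set in $K$ of an affine function $\ell\ge0$. Call *type* of $\ell$ the least $j$ with $\ell(p_j)>0$. Then $\ell=\sum_{i\ge j}(y_i-y_{i+1})\ell(p_i)\asymp y_j$ on the simplex. Each type $j=1,\dots,d$ occurs, and one function $\ell_j$ of each type gives a system of affine coordinates.

The half-space $\sum_j\ell_j(\cdot)/\ell_j(x)\le d$ shows that $\delta(x)\lesssim\prod_j\ell_j(x)$ throughout $K$. The reverse inequality holds on the simplex, because $K$ contains the box centred at $x$ with half-widths $cy_i$.

If $x'\in S(x,\varepsilon)\cap K$, the midpoint $z$ of $[x,x']$ lies in one of the simplices. There $\ell_j(z)\ge\ell_j(x)/2$ and $\prod_j\ell_j(z)\lesssim\varepsilon$. Integrating over this region gives (b).

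Let $Z$ be the set where $\ln(y_i/y_{i+1})\le|\ln(y_1\cdots y_d)|^{1/2}$ for some $0\le i<d$. In the variables $\ln y_i$ one finds $\mu(Z\cap\{\delta\le\varepsilon\})\lesssim\varepsilon|\ln\varepsilon|^{d-3/2}$. Outside $Z$, all ratios $y_{i+1}/y_i$ tend to zero with $\delta(x)$. Divide each coordinate by its value at $x$. A facet inequality of type $j\ge1$ then tends to $z_j\ge0$, and those of type 0 disappear. The model is the uniform measure on the orthant, with $o=(1,\dots,1)$.

**Smooth bodies.** Comparison with the osculating paraboloid shows that $\delta(x)/\operatorname{dist}(x,\partial K)^{(d+1)/2}$ tends uniformly to a positive continuous function on $\partial K$. Hence $W(\varepsilon)\approx c\,\varepsilon^{2/(d+1)}$.

The midpoint of a segment $[x,x']\subset K$ is at distance $\gtrsim|x-x'|^2$ from $\partial K$. So $S(x,\varepsilon)\cap K$ lies within $O(\varepsilon^{1/(d+1)})$ of $x$ and within $O(\varepsilon^{2/(d+1)})$ of $\partial K$. Its volume is $O(\varepsilon)$. The model is the uniform measure on $z_d\ge|z'|^2$, with $o=e_d$ and $Z=\emptyset$.

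**Gaussian points.** We may take $\mu$ standard. Then $\delta(x)$ is the one-dimensional Gaussian tail at $|x|$. Thus $\{\delta\le\varepsilon\}=\{|x|\ge\varrho\}$ with $\varepsilon\asymp e^{-\varrho^2/2}/\varrho$, and $W(\varepsilon)\approx c\,\varepsilon|\ln\varepsilon|^{(d-1)/2}$.

If $x'\in S(x,\varepsilon)$, the angle between $x$ and $x'$ is at most $(\sqrt{|x|^2-\varrho^2}+\sqrt{|x'|^2-\varrho^2})/\varrho$. Integration over $x'$ gives $\mu(S(x,\varepsilon))\lesssim\varepsilon(1+|x|^2-\varrho^2)^{(d-1)/2}$. Since $|x|^2-\varrho^2\le2\ln(\varepsilon/\delta(x))$, property (b) follows.

Rotate $x$ to $-|x|e_d$, take it as the origin, and stretch the last coordinate by $|x|$. The density becomes proportional to $\exp(z_d-|z'|^2/2-z_d^2/(2|x|^2))$. The model has density $\exp(z_d-|z'|^2/2)$, with $o=0$ and $Z=\emptyset$.

**Power laws.** By isotropy, $\delta(x)$ is the tail of one coordinate at $|x|$, so that $\delta(x)\approx c|x|^{-\theta}$ and $W(\varepsilon)\approx c'\varepsilon$. Property (b) follows from $\mu(S(x,\varepsilon))\le W(\varepsilon)$.

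**Completion of (c).** Let $\mathcal U$ be the set of vectors $u$ with all $u_i>0$ for the orthant, and with $u_d>0$ for the other two models. A half-space $\{u\cdot z\le a\}$ meeting the interior of the support of $\nu$ has finite mass exactly when $u\in\mathcal U$.

On such half-spaces the rescaled densities converge in $L^1$. For (G) this is dominated convergence. For (P) and (S), convex sets converging locally to a bounded convex set with interior points are eventually uniformly bounded.

The depths of interior points converge as well. The upper bound comes from a fixed half-space, and the lower bound from Fatou's lemma and the compactness of the set of directions. If $\nu$ is normalised so that $o$ has depth 1, the normalisation of $\mu$ is therefore $1/\delta(y_k)$, as stated in (c).

For the orthant, let $P_M$ have the vertices $o/2+Me_i$, with $M>d$. For the other models, let $P_M=o+Me_d+\Sigma$, where $\Sigma$ is a fixed simplex with 0 in its interior. The depths in the three models are proportional to $\prod_iz_i$, to $(z_d-|z'|^2)^{(d+1)/2}$ and to $\exp(z_d-|z'|^2/2)$. At the vertices of $P_M$ they tend to infinity with $M$.

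Finally, $V(o;P_M)$ is the complement of the polyhedron $P_M+\operatorname{cone}(P_M-o)$. Every non-zero $u$ that is non-negative on this cone belongs to $\mathcal U$. Hence $V(o;P_M)$ is a finite union of half-spaces of finite mass, on each of which $\nu_k\to\nu$ in total variation.
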